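\documentclass[journal,12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\def\b{\mathbf}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\mmse}{\operatorname{mmse}}
\newcommand{\ns}[1]{\|#1\|_*}
\newcommand{\ip}[2]{\langle #1,#2\rangle_*}

\begin{document}
\title{On the Capacity of Private Information Retrieval\\ Over Gaussian MAC}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Private Information Retrieval (PIR) over a Gaussian Multiple Access Channel (MAC), $N$ non-colluding servers hold the same $M$ messages and transmit simultaneously to a user, whose choice of message must remain hidden from each of them. At high SNR, the known rates lie at least one bit below the capacity without privacy, which has been the only available upper bound.

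This work gives a better scheme and converse bounds that account for privacy. For gains $\b h$ and power $P$, let $\Gamma=P\min\{\|\b h\|_1/2,\ \|\b h\|_1-\|\b h\|_\infty\}^2$, and let $C$ be the largest rate achievable for every $M$. We prove that $C\le\frac12\log(\Gamma+1)$ and, for $\Gamma\ge\frac14$, that $C\ge\frac12\log(\Gamma+\frac12+\frac1{16\Gamma})$. Thus, the missing bit cannot be recovered. For two servers without fading and $P\ge25$, the lower bound is the exact capacity. For any fixed channel, $2^{2C}-\Gamma$ tends to $1$ as $P\to\infty$ if one gain exceeds the sum of the others, and to $\frac12$ otherwise. The two-server converse also shows that the Compute and Forward rate $\frac12\log(\frac12+P)$ is optimal for $P\ge25$.
\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{request} for a file can be as sensitive as the file itself. PIR, introduced by Chor \emph{et al.} \cite{chor}, hides the request by spreading it over several replicated servers. When the answers arrive over separate noiseless links, its capacity was found by Sun and Jafar \cite{sun}. Banawan and Ulukus \cite{banawan} studied noisy links and shared channels, and showed that over the binary additive MAC privacy costs nothing.

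Shmuel and Cohen \cite{sc} introduced the Gaussian version of the problem. They split the servers into two groups and used Compute and Forward (CF) \cite{nazer} to decode a sum of two answers. Without fading, this achieves
\begin{equation}\label{eq:old}
\tfrac12\log^+\left(\tfrac12+\lfloor N/2\rfloor^2P\right),
\end{equation}
which is within $2$ bits of the capacity without privacy. With fading, their rate is the value of an optimization over partitions and integer coefficients. The journal version of \cite{sc} announced that the full non-private capacity is reached for even $N$. The correction \cite{corr} restored \eqref{eq:old} and described the capacity as unsolved. Elimelech and Cohen \cite{ec} later achieved
\begin{equation}\label{eq:ec}
\max_{\mathcal S_1\cap\mathcal S_2=\emptyset}\ \tfrac12\log^+\Big(\tfrac12+P\min_{j=1,2}\Big(\sum_{k\in\mathcal S_j}|h_k|\Big)^2\Big)
\end{equation}
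under fading, with a gap of $1+O(1/N)$ bits. All these works use the non-private capacity as their upper bound.

\subsection{Main Contributions}
We first give a scheme that needs no partition of the servers. Its rate exceeds \eqref{eq:old} and \eqref{eq:ec} whenever they are positive (Theorem~\ref{thm:ach}). We then prove a converse that uses the privacy constraint (Theorem~\ref{thm:conv}). For large $M$, the two bounds differ by at most $0.21$ bit on every channel, and the difference vanishes with the SNR. Privacy has a positive cost already for $M=2$.

Next, we ask which bound is tight. The lower bound is the exact capacity for two servers with $P\ge25$ (Theorem~\ref{thm:two}). For any number of servers, none of which dominates the rest, its constant $\frac12$ is optimal at high SNR (Theorem~\ref{thm:second}). The upper bound is attained at certain powers when $N\ge3$ (Theorem~\ref{thm:marton}), and when one server is sufficiently dominant (Theorem~\ref{thm:dom}).

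The two-server converse also applies outside PIR. Lattice codes compute a modulo sum over the Gaussian MAC at rate $\frac12\log(\frac12+P)$ \cite{nam,wilson,nazer}, whereas the cut-set bound is $\frac12\log(1+P)$. Corollary~\ref{cor:cf} closes this gap, which to our knowledge was open, for $P\ge25$.

Several ingredients are borrowed. The scheme uses wiretap coding \cite{wyner} against several eavesdroppers \cite{liang}, and artificial noise that cancels at the receiver \cite{goel,lee}. Theorem~\ref{thm:marton} uses Marton coding as it is applied to the diamond channel \cite{kang}. Choosing the noise correlation in a converse goes back to Sato \cite{sato}, and transport inequalities were used in a multiuser Gaussian converse by Polyanskiy and Wu \cite{pw}. The weak side observations in Theorem~\ref{thm:second} follow an idea of Montanari \cite{montanari}.

\subsection{Paper Outline}
Section~\ref{sec:model} sets up the model and the tools. Section~\ref{sec:awgn} treats fixed gains, including the channel without fading. Section~\ref{sec:fading} treats dominant servers and the expected capacity under fading.

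\section{System Model and Problem Statement}\label{sec:model}

\subsection{Notational Conventions}
Vectors are in boldface, $\log$ has base $2$, and $\h$ is differential entropy. For random vectors of length $n$, put $\ip{\b f}{\b f'}=\frac1n\E[\b f^T\b f']$ and $\ns{\b f}^2=\ip{\b f}{\b f}$. The law $\cN(\sigma)$ has i.i.d.\ centered Gaussian coordinates of \emph{variance} $\sigma$. A variable is \emph{fresh} if it is independent of everything defined before it.

\subsection{System Model}
We use the model of \cite{sc}. The messages $W_1,\dots,W_M$ are independent and uniform on $\mathbb F_p^L$, and the desired index $\theta$ is uniform. Let $F$ collect $\theta$, the queries $Q_1,\dots,Q_N$ and the user's randomness. It is independent of the messages, and any shared dither is counted as part of the queries. Server $k$ sends $\b x_k\in\mathbb R^n$, a function of $(Q_k,W_1^M)$ with $\|\b x_k\|^2\le nP$. Privacy requires $I(\theta;Q_k,\b x_k,W_1^M)=0$ for each $k$, or equivalently that $Q_k$ is independent of $\theta$. The user knows $\b h$, and decodes $W_\theta$ from $F$ and
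\[
\b y=\sum_{k=1}^Nh_k\b x_k+\b z,\qquad \b z\sim\cN(1).
\]
Without fading, $h_k=1$ for all $k$. Servers with $h_k=0$ are discarded, and we assume that $N\ge2$ remain. Since a query can prescribe a sign, we may assume $h_1\ge\dots\ge h_N>0$.

\subsection{Performance Metric}
Let $C_M$ be the supremum of the rates $L\log p/n$ achievable with vanishing error probability. The rates \eqref{eq:old} and \eqref{eq:ec} hold for all $M$, so their natural benchmark is
\[
C=\inf_MC_M .
\]
Without privacy, the capacity is $C^{MISO}=\frac12\log(1+P\|\b h\|_1^2)$. Define
\[
g=\min\{\|\b h\|_1/2,\ \|\b h\|_1-h_1\},\qquad \Gamma=Pg^2 .
\]
We call $\b h$ \emph{balanced} if $h_1\le\|\b h\|_1/2$. In that case the gains are the sides of a possibly degenerate polygon, so there are unit vectors $\b c_k\in\mathbb R^2$ with
\begin{equation}\label{eq:polygon}
\sum_kh_k\b c_k=\b 0 .
\end{equation}
Without fading, $\b h$ is balanced and $\Gamma=N^2P/4$.

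\subsection{Transport and Estimation Tools}\label{sec:tools}
Here and in Sections~\ref{sec:two} and~\ref{sec:any}, entropies, divergences and informations are \emph{in nats and divided by $n$}. For a random vector $\b f$ and a side variable $S$, let
\[
\Delta_\sigma(\b f|S)=\sqrt{2\,\E D(P_{\b f|S}\|\cN(\sigma))},\qquad
\W_\sigma(\b f|S)=\min\ns{\b f-\bm\gamma},
\]
where the minimum is over $\bm\gamma\sim\cN(\sigma)$ independent of $S$. A minimizer is always taken conditionally independent of all earlier variables given $(\b f,S)$. We have
\begin{align}
\h(\b f|S)&=\tfrac12\ln(2\pi\sigma)+\tfrac1{2\sigma}\ns{\b f}^2-\tfrac12\Delta_\sigma(\b f|S)^2,\label{eq:G1}\\
\W_\sigma(\b f|S)&\le\sqrt\sigma\,\Delta_\sigma(\b f|S),\label{eq:G2}\\
\Delta_\sigma(\b f+\phi(S)|S)&\le\Delta_\sigma(\b f|S)+\ns{\phi(S)}/\sqrt\sigma .\label{eq:G3}
\end{align}
The first is the definition of divergence, and the second is Talagrand's inequality \cite{talagrand}. For the third, expand the divergence and bound $\ns{\E[\b f|S]}$ by \eqref{eq:G2}. After whitening, \eqref{eq:G3} applies to any reference covariance. By convexity, dropping conditioning cannot increase $\Delta$.

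If $\b f$ takes the values $\b f_i$ with probabilities $p_i$, and $\b z\sim\cN(\tau)$ is fresh, then \cite{ho,kt}
\begin{equation}\label{eq:KT}
I(\b f;\b f+\b z)\ge-\frac1n\sum_ip_i\ln\sum_jp_j\,e^{-\|\b f_i-\b f_j\|^2/(8\tau)} .
\end{equation}
Finally, let $\mmse(\b f|S)=\ns{\b f-\E[\b f|S]}^2$, and let $\b n\sim\cN(1)$ be fresh. The I-MMSE and de Bruijn identities \cite{gsv} read
\begin{align*}
\tfrac{d}{db}I(\b f;\sqrt b\,\b f+\b n|S)&=\tfrac12\mmse(\b f|S,\sqrt b\,\b f+\b n),\\
\tfrac d{d\kappa}\h(\b f+\sqrt\kappa\,\b n|S)&=\tfrac1{2\kappa}\ns{\E[\b n|\b f+\sqrt\kappa\,\b n,S]}^2 .
\end{align*}
Both derivatives are nonincreasing.

\section{PIR for the AWGN MAC}\label{sec:awgn}

Throughout this section $\b h$ is fixed. The results therefore cover the channel without fading, as well as each block of a fading channel.

\subsection{A Joint PIR Scheme}

\begin{theorem}\label{thm:ach}
\textit{For every $M$ and $\Gamma\ge\frac14$,
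\[
C_M\ge\underline R(\Gamma)\triangleq\frac12\log\left(\Gamma+\frac12+\frac1{16\Gamma}\right).
\]}
\end{theorem}

The smaller sum in \eqref{eq:ec} is at most $g$, since the two sets are disjoint and one of them omits server~$1$. Hence, $\underline R$ is strictly larger than \eqref{eq:old} and \eqref{eq:ec} whenever they are positive. For $N=3$ without fading, the improvement tends to $\log\frac32\approx0.58$ bit. At low SNR, the separation scheme of \cite{sc} can still exceed $\underline R$.

The proof treats each server as an eavesdropper on its own transmission.

\begin{lemma}\label{lem:table}
Let $(S,B,\b x_1,\dots,\b x_N)$ be jointly distributed, with $\b x_k\in\mathbb R^m$ and $\E\|\b x_k\|^2\le mP$, and let $\b y$ be the channel output. Then, for every $M$,
\[
C_M\ge\tfrac1m\big[I(B;\b y|S)-\max_kI(B;\b x_k|S)\big].
\]
\end{lemma}
\begin{IEEEproof}
By scaling the inputs slightly, assume that the power constraints are strict. Choose $R'>\max_kI(B;\b x_k|S)$ and $R$ with $R+R'<I(B;\b y|S)$. Let $n=mn'$ and $L=\lfloor n'R/\log p\rfloor$. Draw $S^{n'}$ i.i.d., and then codewords $B^{n'}(w,j)$ from $\prod P_{B|S}$, for $w\in\mathbb F_p^L$ and $j\le\lceil2^{n'R'}\rceil$. Let $\pi_w$ be the law of the $N$ inputs obtained by choosing $j$ uniformly and applying $P_{\b x_1\dots\b x_N|S,B}$ letter by letter. By the channel coding theorem, $w$ is decodable under $\pi_w$ with vanishing average error.

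Since $R'>I(B;\b x_k|S)$, the soft covering lemma \cite{cuff} shows that the $k$th marginal of $\pi_w$ has vanishing expected total variation distance from $\nu_k=\prod P_{\b x_k|S}$. This law does not depend on $w$. Apply a maximal coupling to each input. This gives a law $\pi'_w$, at vanishing expected distance from $\pi_w$, whose marginals are \emph{exactly} $\nu_k$. Replace every input of energy above $nP$ by zero, an event of vanishing probability.

For each possible content $\b w=(w_1,\dots,w_M)$ of the servers, the user independently draws $(\b x_1(\b w),\dots,\b x_N(\b w))\sim\pi'_{w_\theta}$. The query $Q_k$ is the table $\b w\mapsto\b x_k(\b w)$, and server $k$ transmits the entry $\b x_k(W_1^M)$. Given the code, the entries of $Q_k$ are i.i.d., with a law that does not depend on $\theta$. So privacy is perfect. The transmitted entries have law $\pi'_{W_\theta}$, so the user decodes $W_\theta$.
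\end{IEEEproof}

The tables are very large. The model does not charge for the upload, and we make no claim of practicality.

\begin{IEEEproof}[Proof of Theorem \ref{thm:ach}]
If $\b h$ is not balanced, attenuate server $1$ until its gain equals $g$. We may thus assume \eqref{eq:polygon} and $\|\b h\|_1=2g$. Let $B\in\mathbb R$ and $\b d\in\mathbb R^2$ be independent and standard Gaussian, and set
\[
X_k=\sqrt P\big(\sqrt{1-t}\,B+\sqrt t\,\b c_k^T\b d\big).
\]
The noise $\b d$ cancels at the user. Lemma~\ref{lem:table}, with constant $S$, gives the rate $\frac12\log(1+4\Gamma(1-t))-\frac12\log\frac1t$. Choose $t=\frac12+\frac1{8\Gamma}$.
\end{IEEEproof}

\begin{remark}\label{rem:cf}
Lemma~\ref{lem:table} also contains the fading rate of \cite{sc}. Let two groups, with total gains $\tilde h_1,\tilde h_2$, send independent Gaussian symbols $X',X''$ of variance $P$. For nonzero integers $a_1,a_2$, the choice $B=a_1X'+a_2X''$ gives
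\[
\frac12\log\frac{1+P(\tilde h_1^2+\tilde h_2^2)}{a_1^2+a_2^2+P(a_1\tilde h_2-a_2\tilde h_1)^2}+\log\min_j|a_j| .
\]
\end{remark}

\subsection{Gap From Channel Capacity}

\begin{theorem}\label{thm:conv}
\textit{For all $\b h$, $P$ and $M$,
\begin{equation}\label{eq:conv}
C_M\le\frac12\log\left(1+Pg^2+\frac{P(\|\b h\|_1-g)^2}M\right)+\frac{\log(M+1)}{2M}.
\end{equation}
The bound also holds with $\|\b h\|_1/2$ in place of $g$. In particular, $C\le\frac12\log(1+\Gamma)$.}
\end{theorem}
\begin{IEEEproof}
Let $\tilde{\b x}_k=\b x_k+\b n_k$, where $\b n_k\sim\cN(P/M)$ is fresh. The answer depends on $F$ only through $Q_k$, which is independent of $\theta$. Since the messages are independent,
\begin{equation}\label{eq:leak}
I(W_\theta;\tilde{\b x}_k|F)=\frac1M\sum_iI(W_i;\tilde{\b x}_k|Q_k)\le\frac1MI(W_1^M;\tilde{\b x}_k|Q_k)\le\frac{n\log(M+1)}{2M}.
\end{equation}
By Fano's inequality, it suffices to bound $I(W_\theta;\b y|F)$. This is at most $I(W_\theta;\tilde{\b x}_k|F)+I(W_\theta;\b y|\tilde{\b x}_k,F)$. Put $\b s=\sum_kh_k\b x_k$. For any constant $c$,
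\[
I(W_\theta;\b y|\tilde{\b x}_k,F)\le\h(\b y-c\tilde{\b x}_k)-\h(\b z)\le\tfrac n2\log\left(1+\ns{\b s-c\b x_k}^2+c^2P/M\right).
\]
For $k=1$ and $c=h_1$, we have $\ns{\b s-c\b x_1}^2\le P(\|\b h\|_1-h_1)^2$. Alternatively, take $c=\|\b h\|_1/2$ and average over $k$ with weights $\lambda_k=h_k/\|\b h\|_1$. The cross term cancels $\ns{\b s}^2$, so
\[
\sum_k\lambda_k\ns{\b s-c\b x_k}^2=c^2\sum_k\lambda_k\ns{\b x_k}^2\le c^2P .
\]
Concavity of the logarithm completes the proof.
\end{IEEEproof}

\begin{corollary}\label{cor:gap}
\textit{For every channel,
\[
0\le\tfrac12\log(1+\Gamma)-C\le\min\left\{\tfrac12\log\tfrac43,\ \tfrac{\log e}{4\Gamma}\right\}.
\]
Moreover, for every $M$,
\[
\liminf_{P\to\infty}\,(C^{MISO}-C_M)\ge1-\tfrac12\log\left(1+\tfrac1M\right)-\tfrac{\log(M+1)}{2M}.
\]}
\end{corollary}
\begin{IEEEproof}
For $\Gamma\ge\frac14$, use Theorem~\ref{thm:ach}. The inequality $3(1+\Gamma)\le4(\Gamma+\frac12+\frac1{16\Gamma})$ is equivalent to $(2\Gamma-1)^2\ge0$, and $(1+\Gamma)/(\Gamma+\frac12)\le1+\frac1{2\Gamma}$. For $\Gamma<\frac14$, use $C\ge0$. The last claim follows from \eqref{eq:conv} with $\|\b h\|_1/2$ in place of $g$.
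\end{IEEEproof}

The last bound is $0.31$ bit for $M=2$ and tends to $1$ bit as $M$ grows. Thus, the asymptotic optimality discussed in \cite{sc} holds for the ratio of the PIR rate to $C^{MISO}$, but no scheme makes their difference vanish.

\subsection{The PIR Capacity, $N=2$}\label{sec:two}

\begin{theorem}\label{thm:two}
\textit{For two servers without fading and $P\ge25$,
\[
C=\frac12\log\left(P+\frac12+\frac1{16P}\right).
\]
More precisely, $\underline R(P)\le C_M\le\underline R\left(P+\frac PM\right)+\frac{\log(M+1)}{2M}$.}
\end{theorem}

We prepare the proof for any balanced $\b h$, since the next subsection needs that generality. A bar denotes the average over $k$ with weights $\lambda_k=h_k/\|\b h\|_1$. Consider random variables $V,\b x_1,\dots,\b x_N$ with $\ns{\b x_k}<\infty$, such that $V$ and $\b u^\circ=\overline{\b x_k}$ take finitely many values. Let $\b z\sim\cN(\tau)$ be fresh. Define $\Phi(\tau)$ as the supremum of
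\[
I(V;\b u^\circ+\b z)-\overline{I(V;\b x_k)}
\]
over all $n$ and all such variables with $\ns{\b x_k}\le1$ for every $k$. Then, in nats,
\begin{equation}\label{eq:red}
C_M\le\Phi\left(\frac{1}{4\Gamma(1+1/M)}\right)+\frac{\ln(M+1)}{2M}.
\end{equation}
To see this, use \eqref{eq:polygon} to choose the noises in \eqref{eq:leak} with $\sum_kh_k\b n_k=\b 0$. Condition on $F$, and apply the definition of $\Phi$ to $V=W_\theta$ and the vectors $\tilde{\b x}_k/\sqrt{P(1+1/M)}$. Fano's inequality and \eqref{eq:leak} give \eqref{eq:red}.

In the scheme of Theorem~\ref{thm:ach}, the vector $\b x_k-\b u^\circ$ is Gaussian. One can therefore correlate it with the channel noise so that $\b x_k$ becomes a degraded version of the output. We imitate this coupling for an arbitrary code by optimal transport. Fix $0<u<1-\tau$, and put
\[
t=1-u,\qquad v=u+\tau,\qquad r=1-v,\qquad\beta=\tau/t .
\]
Note that $vt-\tau=ur$. Fix also $\sigma>0$ with $\tau(t+\sigma)<t^2$. The construction has two stages.

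\emph{Quantization.} Given $(V,\b x_1,\dots,\b x_N)$, draw $\b u'$ with probability proportional to $P_{\b u^\circ|V}(\b u')\,e^{-\|\b u^\circ-\b u'\|^2/(8\tau)}$. Set
\[
T=(V,\b u'),\qquad\b a=\E[\b u^\circ|T],\qquad\epsilon=\ns{\b u^\circ-\b a}.
\]
Let $\b u$ be a copy of $\b u^\circ$ given $T$, conditionally independent of everything else.

\emph{Coupling.} For each $k$, take a fresh $\b n\sim\cN(\sigma)$ and set
\[
\delta_k=\W_{t+\sigma}(\b x_k-\b a+\b n\,|\,T).
\]
Write the minimizer as $\bm\gamma=\b x_k-\b a+\b n+\bm\xi$, so that $\ns{\bm\xi}=\delta_k$. With a fresh $\b z'\sim\cN(\tau-\beta^2(t+\sigma))$, put
\[
\b z_k=\beta\bm\gamma+\b z',\qquad\b y_k=\b u+\b z_k .
\]
Then $\b z_k\sim\cN(\tau)$ is independent of $(T,\b u)$, so $\b y_k$ has the law of $\b u^\circ+\b z$. Define
\[
d_k=\Delta_{vr}(\b y_k-v\b x_k|\b x_k),\qquad e_k=\sqrt{2I(\b x_k;T,\b z_k|\b y_k)},
\]
and
\[
\cL=I(V;\b u^\circ+\b z)-\overline{I(V;\b x_k)}-\frac12\ln\frac{vt}\tau-\frac u{2t}\left(\overline{\ns{\b x_k}^2}-1\right)-\frac12\left(\frac1v-\frac1t\right)\left(\ns{\b u^\circ}^2-u\right).
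\]

\begin{lemma}\label{lem:master}
With these definitions,
\[
2\cL\le\frac{\tau\,\overline{\delta_k^2}}{t^2-\tau(t+\sigma)}-\overline{d_k^2}-\overline{e_k^2}-\left(\frac1{4\tau}-\frac1r-\frac1t\right)\epsilon^2 .
\]
\end{lemma}
\begin{IEEEproof}
Apply \eqref{eq:KT} for each value of $V$. By the choice of $\b u'$, the resulting lower bound equals $\E D(P_{\b u'|\b u^\circ,V}\|P_{\b u^\circ|V})+\ns{\b u^\circ-\b u'}^2/(8\tau)$. The divergence is at least $I(\b u^\circ;\b u'|V)\ge I(\b x_k;\b u'|V)$. Hence,
\[
I(\b u^\circ;\b u^\circ+\b z|V)\ge I(\b x_k;T)-I(\b x_k;V)+\frac{\epsilon^2}{8\tau}.
\]
The chain $\b x_k\leftrightarrow(T,\b z_k)\leftrightarrow\b y_k$ is Markov. Expanding $I(\b x_k;T,\b z_k)$ in two ways gives
\begin{equation}\label{eq:twoways}
I(\b x_k;\b y_k)+\tfrac12e_k^2=I(\b x_k;T)+\h(\b z)-\h(\b z_k|\b x_k,T).
\end{equation}
Since $I(V;\b u^\circ+\b z)=\h(\b y_k)-\h(\b z)-I(\b u^\circ;\b u^\circ+\b z|V)$, we obtain
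\begin{equation}\label{eq:basic}
I(V;\b u^\circ+\b z)-I(V;\b x_k)\le\h(\b y_k|\b x_k)-\h(\b z_k|\b x_k,T)-\frac{e_k^2}2-\frac{\epsilon^2}{8\tau}.
\end{equation}

Let $d_k'=\Delta_{\beta r}(\b z_k-\beta(\b x_k-\b a)\,|\,\b x_k,T)$. Evaluate both entropies in \eqref{eq:basic} by \eqref{eq:G1}. The terms $\ip{\b z_k}{\b x_k}/r$ cancel, and the difference of the entropies equals
\[
\frac12\ln\frac{vt}\tau+\frac{\ns{\b a-v\b x_k}^2+\epsilon^2+\tau}{2vr}-\frac{\tau+\beta^2\ns{\b x_k-\b a}^2}{2\beta r}+\frac{d_k'^2-d_k^2}2 .
\]
We have $\overline{\ip{\b x_k}{\b a}}=\ns{\b a}^2=\ns{\b u^\circ}^2-\epsilon^2$. So the two middle terms together average to
\[
\frac u{2t}\left(\overline{\ns{\b x_k}^2}-1\right)+\frac12\left(\frac1v-\frac1t\right)\left(\ns{\b u^\circ}^2-u\right)+\frac12\left(\frac1r+\frac1t\right)\epsilon^2 .
\]

It remains to bound $d_k'$. We have $\b z_k-\beta(\b x_k-\b a)=\beta\b n+(\b z'+\beta\bm\xi)$, and $\beta\b n+\b z'\sim\cN(\beta r)$. Apply \eqref{eq:G3} to $\b z'+\beta\bm\xi$ given $(\b x_k,T,\b n,\bm\xi)$, and then use data processing. This yields
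\[
d_k'^2\le\frac{\beta^2\delta_k^2}{\tau-\beta^2(t+\sigma)}=\frac{\tau\delta_k^2}{t^2-\tau(t+\sigma)} .
\]
\end{IEEEproof}

A code that departs from Gaussianity can thus gain at most $O(\tau\overline{\delta_k^2})$. For two servers, the negative terms are of order at least $\overline{\delta_k^2}$, so the gain never pays for the loss.

\begin{lemma}\label{lem:two}
If $N=2$, $\lambda_1=\lambda_2=\frac12$, $\tau\le0.01$ and $\frac{1-\tau}2\le u\le\frac12$, then $\cL\le0$.
\end{lemma}
\begin{IEEEproof}
Take $\sigma=\frac12$, $\eta=0.05$ and $\rho=1-2u$. The hypotheses give
\[
0\le\rho\le0.01,\qquad0.5\le t\le0.505,\qquad0.49\le r\le0.5,\qquad t/r\le1.021,\qquad v/r\le1.041 .
\]
Let $\omega_k=\W_{1+\eta}(\b x_k+\b n^*)$, with $\b n^*\sim\cN(\eta)$ fresh. Write $d,e,\delta,\omega$ for the root mean squares of $d_k,e_k,\delta_k,\omega_k$ over $k=1,2$.

\emph{Step 1: each input is nearly Gaussian after smoothing.} In the coupling for $k=1$, substituting the definitions gives
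\[
\frac{2t}r(\b y_1-v\b x_1)=\b x_2+\rho\b x_1+\frac{2t}r(\beta\b n+\b z')+\frac{2t}r(\b u-\b a)-2(\b u^\circ-\b a)+\frac{2\tau}r\bm\xi .
\]
The noise $\b n'=\frac{2t}r(\beta\b n+\b z')$ is independent of $(\b x_1,\b x_2)$, and its variance is $4t\tau/r<(1-\rho^2)\eta$. By \eqref{eq:G2}, the left side is within $2t\sqrt{v/r}\,d_1$ of a Gaussian vector $\bm\gamma'$ independent of $\b x_1$. The variance of $\bm\gamma'$ is $4t^2v/r=1-\rho^2+4t\tau/r$. Therefore,
\[
\ns{\b x_2+\b n'-(\bm\gamma'-\rho\b x_1)}\le2t\sqrt{v/r}\,d_1+(2+2t/r)\epsilon+(2\tau/r)\delta_1 .
\]
Add $\b n''-\rho\b n^*$ to both $\b x_2+\b n'$ and $\bm\gamma'-\rho\b x_1$, where $\b n''\sim\cN((1-\rho^2)\eta-4t\tau/r)$ is fresh. The first vector becomes $\b x_2$ plus independent $\cN(\eta)$ noise. The second becomes $-\rho(\b x_1+\b n^*)$ plus independent $\cN((1-\rho^2)(1+\eta))$ noise. So $\omega_2$ is at most $\rho\omega_1$ plus the right side above. The same holds with the servers exchanged, and Minkowski's inequality gives
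\begin{equation}\label{eq:omega}
\omega\le1.05\,d+4.1\,\epsilon+0.042\,\delta .
\end{equation}

\emph{Step 2: the smoothed input and the output are nearly jointly Gaussian.} Fix $k$, and let $\tilde{\b x}$ be $\b x_k$ plus fresh $\cN(\sigma)$ noise. With $2$-vectors and $2\times2$ matrices acting on each of the $n$ coordinates, write
\[
\b o=\left(\tilde{\b x}/\sqrt\sigma,\ \b y_k/\sqrt{vr}\right)=\ell\,\b x_k+\b w,\qquad\ell=\left(1/\sqrt\sigma,\ \sqrt{v/r}\right)^T .
\]
Then $\Delta_1(\b w|\b x_k)=d_k$ and $|\ell|^2\le3.041$. Let $\b m$ be $\eta\ell^T\b w$ plus fresh $\cN(\eta-\eta^2|\ell|^2)$ noise, and let $\b w'=\b w-\ell\b m$. If $\b w$ were standard Gaussian, then $\b m$ and $\b w'$ would be independent Gaussians with covariances $\eta$ and $\Sigma=I-\eta\ell\ell^T$. Data processing and the chain rule thus give
\[
\Delta_\eta(\b m|\b x_k)\le d_k,\qquad\Delta_\Sigma(\b w'|\b x_k,\b m)\le d_k .
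\]
By the first bound and \eqref{eq:G2}, $\W_{1+\eta}(\b x_k+\b m)\le\omega_k+\sqrt\eta\,d_k$. Let $\bm\gamma''$ be the minimizer, which is conditionally independent of $\b w'$ given $(\b x_k,\b m)$. Now $\b o-\ell\bm\gamma''=\b w'+\ell(\b x_k+\b m-\bm\gamma'')$, and
\[
\ell^T\Sigma^{-1}\ell=\frac{|\ell|^2}{1-\eta|\ell|^2}\le1.9^2 .
\]
By \eqref{eq:G3},
\[
\Delta_\Sigma(\b o-\ell\bm\gamma''|\bm\gamma'')\le\Theta_k\triangleq d_k+1.9(\omega_k+\sqrt\eta\,d_k).
\]
Since $(1+\eta)\ell\ell^T+\Sigma=I+\ell\ell^T$, the divergence of $\b o$ from the centered Gaussian law with covariance $I+\ell\ell^T$ is at most $\Theta_k^2/2$. Under that law, $\tilde{\b x}-\b y_k\sim\cN(r+\sigma)$ is independent of $\b y_k$. Hence, by the chain rule, $\Delta_{r+\sigma}(\tilde{\b x}-\b y_k|\b y_k)\le\Theta_k$.

\emph{Step 3: bounding $\delta$.} Conditioning also on $(T,\b z_k)$ adds $2I(\tilde{\b x};T,\b z_k|\b y_k)\le e_k^2$ to the square of the last quantity. Since $r+\sigma\le1$, \eqref{eq:G2} provides a vector $\bm\gamma^*\sim\cN(r+\sigma)$, independent of $(T,\b z_k)$, with $\ns{\tilde{\b x}-\b y_k-\bm\gamma^*}\le\Theta_k+e_k$. Then $\b z_k+\bm\gamma^*\sim\cN(t+\sigma)$ is independent of $T$, and
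\[
\tilde{\b x}-\b a-(\b z_k+\bm\gamma^*)=(\tilde{\b x}-\b y_k-\bm\gamma^*)+(\b u-\b a).
\]
By the minimality of $\delta_k$, it follows that $\delta_k\le\Theta_k+e_k+\epsilon$. Take root mean squares, insert \eqref{eq:omega}, and solve for $\delta$:
\[
\delta\le3.8\,d+1.1\,e+9.6\,\epsilon .
\]
By Cauchy--Schwarz, $\delta^2\le20.3\,(d^2+e^2+20\epsilon^2)$. On the other hand, Lemma~\ref{lem:master} gives $2\cL\le0.042\,\delta^2-(d^2+e^2+20\epsilon^2)$. Since $0.042\cdot20.3<1$, we conclude that $\cL\le0$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:two}]
Take $u=\frac{1-\tau}2$, so that $v=t=\frac{1+\tau}2$. For $\tau\le0.01$, Lemma~\ref{lem:two} gives
\[
\Phi(\tau)\le\tfrac12\ln\tfrac{t^2}{\tau}=\tfrac12\ln\left(\tfrac1{4\tau}+\tfrac12+\tfrac\tau4\right).
\]
Combine this with \eqref{eq:red} and Theorem~\ref{thm:ach}.
\end{IEEEproof}

\begin{corollary}\label{cor:cf}
\textit{Two transmitters of power $P\ge25$ hold independent uniform messages in a finite abelian group $G_n$, and may share dithers with a receiver that observes $\b x_1+\b x_2+\b z$, with $\b z\sim\cN(1)$. The supremum of the rates $\frac1n\log|G_n|$ at which the sum of the messages can be decoded reliably is $\frac12\log(\frac12+P)$.}
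\end{corollary}
\begin{IEEEproof}
Achievability is shown in \cite{nam,wilson,nazer}. For the converse, condition on the dithers, center the inputs, and divide them by $\sqrt P$. Let $V$ be the sum of the messages, so that $I(V;\b x_k)=0$. The inputs are independent, so $\ns{\b u^\circ}^2=\frac12\overline{\ns{\b x_k}^2}$. Lemma~\ref{lem:two}, with $\tau=\frac1{4P}$ and $u=\frac12$, gives
\[
I(V;\b u^\circ+\b z)\le\tfrac12\ln\left(P+\tfrac12\right)+\tfrac1{4v}\left(\overline{\ns{\b x_k}^2}-1\right).
\]
Average over the dithers and apply Fano's inequality.
\end{IEEEproof}

\subsection{The PIR Capacity, Arbitrary $N$}\label{sec:any}

Step 1 above recovers one input from the other input and their sum, which requires $N=2$. For larger $N$, a different argument still identifies the constant inside the logarithm.

\begin{theorem}\label{thm:second}
\textit{For every fixed balanced $\b h$, $C=\frac12\log\left(\Gamma+\frac12+o(1)\right)$ as $P\to\infty$. In particular, without fading,
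\[
C=\frac12\log\left(\frac{N^2P}4+\frac12+o(1)\right).
\]}
\end{theorem}
\begin{IEEEproof}
Take $u=\frac{1-\tau}2$. By Theorem~\ref{thm:ach} and \eqref{eq:red}, it suffices to show that $\Phi(\tau)\le\frac12\ln(t^2/\tau)+o(\tau)$. Suppose instead that, along a sequence $\tau\to0$, admissible variables exceed $\frac12\ln(t^2/\tau)$ by $c\tau$, for some $c>0$. Then
\[
\cL\ge c\tau+\tfrac u{2t}\left(1-\overline{\ns{\b x_k}^2}\right).
\]
We always have $\delta_k\le\ns{\b x_k-\b a}+\sqrt t\le3$. So Lemma~\ref{lem:master}, with $\sigma=1$, gives $d_k,e_k,\epsilon\to0$ and $\ns{\b x_k}\to1$ for all $k$.

\emph{Step 1: consequences of near equality.} By \eqref{eq:G2}, the vector $\b u-\b x_k/2$ is within $o(1)$ of a $\cN(\frac14)$ vector independent of $\b x_k$. In particular, $\ns{\b x_k-\b a}^2\to\frac12$. For fixed $\kappa>0$ and a fresh $\b n_0\sim\cN(1)$, put
\[
\b y=\b u+\sqrt\kappa\,\b n_0,\qquad\bm\psi_S=-\E[\b n_0|\b y,S]/\sqrt\kappa .
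\]
By \eqref{eq:G3} and \eqref{eq:G1}, $\h(\b y|\b x_k)\to\frac12\ln2\pi e(\frac14+\kappa)$. These functions of $\kappa$ are concave, so their derivatives also converge. That is, $\ns{\bm\psi_{\b x_k}}^2\to(\frac14+\kappa)^{-1}$. Since $\ip{\bm\psi_{\b x_k}}{\b y-\b x_k/2}=-1$, expanding the square gives
\begin{equation}\label{eq:score}
\Big\|\bm\psi_{\b x_k}+\frac{\b y-\b x_k/2}{1/4+\kappa}\Big\|_*\to0 .
\end{equation}
Next, \eqref{eq:twoways} gives $I(\b x_k;T)\le I(\b x_k;\b y_k)+o(1)$. Also, $\h(\b y_k)\le\h(\b y)$ once $\tau\le\kappa$, and $\h(\b y_k|\b x_k)\to\frac12\ln(2\pi e/4)$. Therefore,
\begin{equation}\label{eq:fine}
\limsup I(\b x_k;T|\b y)=\limsup\,[I(\b x_k;T)-I(\b x_k;\b y)]\le\tfrac12\ln(1+4\kappa)\le2\kappa .
\end{equation}

\emph{Step 2: weak observations.} With fresh $\b n_k\sim\cN(1)$, let
\[
\b s_k(b)=\sqrt b\,\b x_k+\b n_k,\qquad m_k(b)=\mmse(\b x_k|T,\b s_k(b)).
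\]
Along a subsequence, the bounded nonincreasing functions $m_k$ converge pointwise to limits $\mu_k(b)$. Put $\mu_k=\mu_k(0^+)$. We will show that $\overline{\mu_k}\ge\frac12$.

Fix $K>1$ and set $\kappa=b/K$. In Steps 2 and 3, $o(1)$ refers to letting first $\tau\to0$ and then $b\to0$. Write $\b s_k=\b s_k(b)$, let $\b s$ collect all the $\b s_k$, and let $\b s_{-k}$ omit the $k$th. For side variables $S,S'$, the I-MMSE identity gives
\begin{equation}\label{eq:immse}
\int_0^{b_1}\big[\mmse(\b x_k|S,\b s_k(b'))-\mmse(\b x_k|S,S',\b s_k(b'))\big]db'=2I(S';\b s_k(b_1)|S)\le2I(S';\b x_k|S).
\end{equation}
The integrand is nonnegative. Take $(S,S')=(T,\b s_{-k})$, for which the right side is at most $Nb$. With $b_1=\sqrt b$, we get
\begin{equation}\label{eq:lower}
\mmse(\b x_k|T,\b s)\ge m_k(\sqrt b)-\frac{Nb}{\sqrt b-b}\ge\mu_k-o(1).
\end{equation}
With $b_1=b$, the equality in \eqref{eq:immse} and the bound \eqref{eq:lower} then give $I(\b s_{-k};\b s_k|T)\le b\cdot o(1)$. Finally, take $(S,S')=(\b y,T)$ and $b_1=b$. By \eqref{eq:fine},
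\begin{equation}\label{eq:upper}
\mmse(\b x_k|\b y,\b s_k)\le\mu_k+4/K+o(1).
\end{equation}
Let $\hat{\b x}_k=\E[\b x_k|\b y,\b s_k]$. Since $\mmse(\b x_k|\b y,\b s)\ge\mmse(\b x_k|T,\b s)$, the last two displays imply
\begin{equation}\label{eq:close}
\ns{\E[\b x_k|\b y,\b s]-\hat{\b x}_k}^2\le4/K+o(1).
\end{equation}

\emph{Step 3: testing against a common score.} By subadditivity of entropy and \eqref{eq:fine},
\[
I(\b s;T|\b y)\le\sum_k\big[I(\b s_k;T|\b y)+I(\b s_k;\b s_{-k}|T)\big]\le\kappa(2N+o(1)).
\]
Let $\b y'=\b u+\sqrt{\kappa/2}\,\b n_0$. Conditioning increases Fisher information, so de Bruijn's identity and Step~1 give $\h(\b y)-\h(\b y')\le\kappa(1+o(1))$. Using de Bruijn's identity again,
\[
\tfrac\kappa4\ns{\bm\psi_{\b s}}^2\le\h(\b y|\b s)-\h(\b y'|\b s)\le\h(\b y)-\h(\b y')+I(\b s;T|\b y).
\]
Thus, $\ns{\bm\psi_{\b s}}^2\le4+8N+o(1)$. Since $\ns{\overline{\b x_k}-\b u}\to0$,
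\begin{equation}\label{eq:sum}
\overline{\ip{\b x_k}{\bm\psi_{\b s}}}=\ip{\b u}{\bm\psi_{\b s}}+o(1)=-1+\kappa\ns{\bm\psi_{\b s}}^2+o(1)=-1+o(1).
\end{equation}
By \eqref{eq:close}, replacing $\b x_k$ with $\hat{\b x}_k$ on the left changes it by at most $\sqrt{4(4+8N)/K}+o(1)$. Moreover, $\hat{\b x}_k-\b x_k$ is a function of $(\b y,\b x_k,\b n_k)$ that is orthogonal to $\b y$. Hence, by \eqref{eq:score},
\[
\ip{\hat{\b x}_k}{\bm\psi_{\b s}}=-\frac{\ip{\hat{\b x}_k-\b x_k}{\b n_0}}{\sqrt\kappa}=\ip{\hat{\b x}_k-\b x_k}{\bm\psi_{\b x_k}}=-2\mmse(\b x_k|\b y,\b s_k)+o(1).
\]
Combining this with \eqref{eq:upper} and \eqref{eq:sum}, and letting $K\to\infty$, gives $\overline{\mu_k}\ge\frac12$.

\emph{Step 4: the contradiction.} Now take any fixed $\sigma$ in Lemma~\ref{lem:master}. The variables $T$ and $\b a$ do not depend on $\sigma$. The I-MMSE identity gives $I(\b x_k;\b x_k+\b n|T)\ge m_k(1/\sigma)/(2\sigma)$. So, by \eqref{eq:G1} and \eqref{eq:G2},
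\[
\delta_k^2\le t^2/\sigma+\ns{\b x_k-\b a}^2-m_k(1/\sigma).
\]
Dividing the inequality of Lemma~\ref{lem:master} by $\tau$ and letting $\tau\to0$ yields
\[
2c\le4\left(\tfrac1{4\sigma}+\tfrac12-\overline{\mu_k(1/\sigma)}\right).
\]
As $\sigma\to\infty$, the right side has a nonpositive limit. This contradicts $c>0$.
\end{IEEEproof}

The lower bound is not the capacity at every power. With three or more servers, the \emph{upper} bound can be attained.

\begin{theorem}\label{thm:marton}
\textit{Without fading, let $j$ be an integer with $1\le j<N/2$, and let $P=\frac2{Nj}-\frac4{N^2}$. Then
\[
C=\tfrac12\log\left(1+\tfrac{N^2P}4\right)=\tfrac12\log\tfrac N{2j}.
\]}
\end{theorem}
\begin{IEEEproof}
The converse is Theorem~\ref{thm:conv}. In this proof, informations are in bits and are not normalized. Put $q=N/j$ and $\alpha=\frac{q-2}{N(q-1)}$. Let $Y\sim\cN(q-1)$, and let $B_1,\dots,B_N$ be $Y$ plus independent $\cN(1/\alpha)$ noises. Let $\mathcal I_k$ be the cyclic interval of $j$ indices starting at $k$, and set $X_k=\frac\alpha j\sum_{l\in\mathcal I_k}B_l$. Direct computation gives
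\[
\E X_k^2=P,\qquad\sum_kX_k=\E[Y|B],\qquad\operatorname{Var}(Y|B)=1,\qquad\operatorname{Var}(Y|B_{\mathcal I_k})=q/2 .
\]
So $Y$ can be regarded as the channel output.

Take $m$ i.i.d.\ copies and fix $\zeta>0$. Place $B_l^m$ at a uniform position in a list $S_l$ of $\lceil2^{m(I(B_l;Y)+\zeta)}\rceil$ words, the others being independent draws from the same marginal. Let $\imath$ be the information density of $(B_l^m,Y^m)$. Jensen's inequality, applied to the other words, gives
\[
I(S_l;Y^m)\le\E\log(1+2^{\imath}/|S_l|)=o(m).
\]
Consequently, $H(B_l^m|Y^m,S_l)\le\log|S_l|-I(B_l^m;Y^m|S_l)\le m\zeta+o(m)$. The pairs $(B_l^m,S_l)$ are conditionally independent given $Y^m$. So, with $S=(S_1,\dots,S_N)$,
\begin{align*}
I(B^m;Y^m|S)&\ge mI(B;Y)-o(m),\\
I(B^m;X_k^m|S)\le H(B_{\mathcal I_k}^m|S)&\le mI(B_{\mathcal I_k};Y)+jm\zeta+o(m).
\end{align*}
By Lemma~\ref{lem:table}, $C\ge\frac12\log(q/2)-j\zeta$. Let $\zeta\to0$.
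\end{IEEEproof}

\section{PIR for the Block-Fading AWGN MAC}\label{sec:fading}

Under fading, Theorems~\ref{thm:ach} and~\ref{thm:conv} apply to each block. The gain $g$ is explicit, so the partition problems of \cite{sc,ec} need not be solved. The remaining case at high SNR is that of a server stronger than all the others combined.

\begin{theorem}\label{thm:dom}
\textit{If $h_1\ge g+\frac1{Pg}$, then $C=\frac12\log(1+\Gamma)$.}
\end{theorem}
\begin{IEEEproof}
The hypothesis forces $g=\sum_{k\ge2}h_k$. Attenuate server $1$ to gain $g+\frac1{Pg}$, and let the other servers form one group. Remark~\ref{rem:cf}, with $a_1=a_2=1$, gives the rate
\[
\frac12\log\frac{3+2\Gamma+1/\Gamma}{2+1/\Gamma}=\frac12\log(1+\Gamma).
\]
This matches Theorem~\ref{thm:conv}.
\end{IEEEproof}

The achievability here is the CF rate of \cite{sc} with a power back-off, and the same threshold appears for the doubly dirty MAC \cite{philosof}. The new part is the converse. Together, Theorems~\ref{thm:second} and~\ref{thm:dom} show that, for every fixed channel,
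\[
\lim_{P\to\infty}\left(2^{2C}-\Gamma\right)=
\begin{cases}1/2,&h_1\le\sum_{k\ge2}h_k,\\ 1,&h_1>\sum_{k\ge2}h_k.\end{cases}
\]
For two servers, Theorems~\ref{thm:two} and~\ref{thm:dom} give the exact value of $C$ for all gains, once $P$ is large enough.

\subsection{The Expected Capacity}

\begin{corollary}
\textit{Let the gains be i.i.d.\ standard Gaussian. If $N\to\infty$ and $N^2P\to\infty$, then
\[
\E[C]=\frac12\log\frac{N^2P}{2\pi}+o(1)=\E[C^{MISO}]-1+o(1).
\]}
\end{corollary}
\begin{IEEEproof}
Let $g_0=N/\sqrt{2\pi}$. By the law of large numbers, $g/g_0\to1$ in probability. By Corollary~\ref{cor:gap}, $C-\frac12\log(1+\Gamma)$ is bounded and tends to zero in probability. Also,
\[
\left|\tfrac12\log(1+\Gamma)-\tfrac12\log(1+Pg_0^2)\right|\le|\log(g/g_0)| .
\]
The right side is bounded in $L^2$. Indeed, $g\le\|\b h\|_1$, while $g$ is at least the smaller sum of $|h_k|$ over two fixed disjoint sets of $\lfloor N/2\rfloor$ servers. By the AM--GM inequality, the logarithm of each normalized sum is at least an average of the square-integrable variables $\log|h_k|$. So the right side tends to zero in mean. The same argument applies to $C^{MISO}$, with $\|\b h\|_1/(2g_0)\to1$.
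\end{IEEEproof}

Thus, the asymptotic one-bit gap of \cite{ec} is the smallest possible for a scheme that serves any number of messages.

\section{Conclusion}
When the number of messages is unrestricted, privacy over the Gaussian MAC essentially replaces the beamforming gain $\|\b h\|_1$ by $g\le\|\b h\|_1/2$. We determined the capacity within $0.21$ bit in general, and up to $o(1/P)$ for every fixed channel at high SNR. We determined it exactly for two servers at high SNR, for a sufficiently dominant server, and at certain powers for $N\ge3$.

We have not determined the capacity for all parameters. In particular, we do not know whether $C=\underline R(\Gamma)$ for $N\ge3$ balanced servers and all large $P$. The threshold $25$ in Theorem~\ref{thm:two} was not optimized, and the exact value of $C_M$ for fixed $M$ remains open.

\end{document}
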